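# Temporal deontic STIT logic is 2EXPTIME-complete, on Kamp frames and on full trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyon and van Berkel gave decision procedures for the atemporal deontic STIT logics $\mathsf{DS}_n^k$ and noted that decidability is open for various temporal extensions. We prove that the extension by past, future and the grand coalition is decidable over arbitrary branching time, and that it is 2EXPTIME-complete for every number of agents and every bound on choices. This holds both for Kamp frames and for full trees. The upper bounds combine mosaics with a game of transfinite length.

## 1. Previous results and what is new

**Atemporal logics.** Lyon and van Berkel [14] prove by terminating proof search that $\mathsf{DS}_n^k$ is decidable and has the finite model property. Here $n$ is the number of agents and $k$ bounds each agent's number of choices, with $k=0$ meaning no bound. Earlier semantic decidability results are in [2, 17]. Without obligations or a choice bound, satisfiability is NP-complete for one agent and NEXPTIME-complete for several [1].

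**Discrete time.** Boudou and Lorini [4] proved 2EXPTIME-completeness for a STIT extension of CTL\* on full discrete trees, without obligations or the grand coalition. Rong and Ding [19] proved decidability for a deontic STIT logic with "next" and "until" on bundles of histories of order type $\omega$.

**Arbitrary time.** The standard semantics of STIT [2, 12] allows dense and transfinite histories. Lorini [13] axiomatized the tense logic T-STIT on Kamp frames, and van Berkel and Lyon [3] axiomatized its deontic extension $\mathsf{TDS}$. The conclusion of [14], referring to [8], lists decidability of temporal extensions as open.

The agent-free fragment is Prior's Ockhamist logic. Its decidability is known through monadic theories of trees: Rabin's theorem for bundles (see [5]), and the theorem of Gurevich and Shelah [10] for full trees. These reductions give no elementary bound. Partial results by mosaics are in [6].

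**This paper.** We extend the decidability theorem of [14] to the tense language over arbitrary time and determine the exact complexity. In particular, $\mathsf{TDS}$ and T-STIT are 2EXPTIME-complete, as are their full-tree versions. To our knowledge, the complexity classification is new even for Ockhamist logic on trees without maximal moments.

The only external theorem used is AEXPSPACE = 2EXPTIME [7].

## 2. The logics and the theorem

Fix $n\ge1$, $k\ge0$ and $Ag=\{1,\dots,n\}$. Formulas are given by
$$\varphi::=p\mid\top\mid\neg\varphi\mid\varphi\wedge\varphi\mid\Box\varphi\mid[i]\varphi\mid[Ag]\varphi\mid\otimes_i\varphi\mid\mathsf F\varphi\mid\mathsf P\varphi .$$
Put $\Diamond=\neg\Box\neg$ and $\mathsf G=\neg\mathsf F\neg$.

A **choice frame** is a nonempty set $M$ with equivalence relations $\sim_i$ and $\sim_{Ag}$ and subsets $I_i$, such that:

- ${\sim_{Ag}}\subseteq\bigcap_i{\sim_i}$;
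- any selection of one $\sim_i$-class for each agent $i$ has nonempty intersection;
- if $k>0$, each $\sim_i$ has at most $k$ classes;
- each $I_i$ is a nonempty union of $\sim_i$-classes.

The *additive convention* also requires ${\sim_{Ag}}=\bigcap_i{\sim_i}$. Everything below holds with or without this convention.

A **Kamp model** is a set of worlds with a valuation and two partitions. One is into *timelines*, each carrying a strict linear order $<$ without a last element. The other is into *moments*, each carrying a choice frame. We require:

- **(K1)** No moment contains two worlds of one timeline.
- **(K2)** If $z<x$ and $x'$ is in the moment of $x$, then $z\sim_{Ag}z'<x'$ for some $z'$.

At a world $x$, the operators $\Box,[i],[Ag],\otimes_i$ quantify universally over, respectively, the moment of $x$, its $\sim_i$-class, its $\sim_{Ag}$-class, and the set $I_i$ of its moment. The operators $\mathsf F$ and $\mathsf P$ quantify existentially over later and earlier worlds of its timeline.

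For $k=0$ these are the $\mathsf{TDS}$-models of [3]. Imposing additivity and omitting the sets $I_i$ gives the T-STIT models of [13].

A *tree* is a partial order without maximal elements in which the predecessors of each node form a chain and any two nodes have a common lower bound. A *history* is a maximal chain. A *bundle* is a set of histories covering the tree.

A **bundled tree model** is a Kamp model whose worlds are the pairs $(m,h)$ with $m\in h$ and $h$ in a given bundle. Fixing $m$ gives a moment, and fixing $h$ gives a timeline. Condition (K2) then says that $(m,h)\sim_{Ag}(m,h')$ whenever $h$ and $h'$ share a node above $m$. The model is **full** if the bundle contains all histories.

**Theorem.** *Let $n\ge1$ and $k\ge0$, with or without additivity.*

1. *Satisfiability in Kamp models is 2EXPTIME-complete. Every formula satisfiable in a Kamp model has a countable bundled tree model.*
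2. *Satisfiability in full tree models is 2EXPTIME-complete. Every formula satisfiable in such a model has one in which all histories are countable.*

*The upper bounds also hold when $n$ (in unary) and $k$ (in binary) are part of the input. The lower bounds hold with only the modalities $\Box$ and $\mathsf F$, whether or not valuations must be constant on moments.*

The decidability theorem of [14] is a special case. A $\mathsf{DS}_n^k$-model is a single choice frame with a valuation, ignoring $\sim_{Ag}$. Tense-free formulas depend on only one moment. Every choice frame is the root moment of a full tree model, obtained by attaching one copy of $\omega$ to the root for each world. Thus both temporal logics extend $\mathsf{DS}_n^k$ conservatively.

As in [3, 14], obligations are interpreted by ideal sets. We make no claim about the more restrictive semantics in which each history has a single real utility shared by all its moments.

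**Lemma 1.** *If $x,x'$ lie in one moment of a Kamp model, there is an order isomorphism $z\mapsto z'$ from the past of $x$ onto the past of $x'$ with $z\sim_{Ag}z'$.*

*Proof.* The world $z'$ exists by (K2) and is unique by (K1). Exchanging $x$ and $x'$ gives the inverse map. If $z_1<z_2<x$, then (K2) gives a world before $z_2'$ in the moment of $z_1$. By (K1), it is $z_1'$. ∎

## 3. Single moments

Fix an input formula $\varphi$ until Section 8. "Doubly exponential" means $2^{2^{N^{O(1)}}}$, where $N=|\varphi|+n+\log(k+1)$.

Let $\Sigma$ be the least set that contains $\mathsf F\varphi$ and $\mathsf F\top$, is closed under subformulas, and contains $[i]\psi$ whenever it contains $\otimes_i\psi$. Its size is $O(|\varphi|)$. A **type** is a subset of $\Sigma$ that contains $\top$ and $\mathsf F\top$ and respects $\neg$ and $\wedge$. The type of formulas true at a world $x$ is $\mathrm{tp}(x)$.

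A *labelled frame* is a choice frame $M$ with a map $\tau$ to types, subject to the following condition. For $O\in\{\Box,[i],[Ag],\otimes_i\}$ and $O\psi\in\Sigma$, we have $O\psi\in\tau(x)$ iff $\psi\in\tau(y)$ for all $y$ over which $O$ quantifies at $x$. A **state** is the image $\tau(M)$ of a labelled frame.

Write $t\approx_i t'$ if the types $t,t'$ contain the same formulas $[i]\psi$. Write $t\approx t'$ if this holds for all $i$ and they also contain the same formulas $[Ag]\psi$. The **cells** of a state are its $\approx$-classes. In a labelled frame,
$$x\sim_i y\ \Rightarrow\ \tau(x)\approx_i\tau(y),\qquad x\sim_{Ag}y\ \Rightarrow\ \tau(x)\approx\tau(y).$$
The frame is **normal** if $\tau$ maps each $\sim_{Ag}$-class bijectively onto a cell.

**Lemma 2.** *Every state is the image of a normal labelled frame of size at most $\max(k,4^{|\Sigma|})^n\,2^{|\Sigma|}$. Hence the states can be listed in doubly exponential time.*

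*Proof.* Let $A=\tau(M)$. Its types have the following properties.

- If $[i]\psi\in t$ or $[Ag]\psi\in t$, then $\psi\in t$.
- If $[i]\psi\in\Sigma\setminus t$, some $t'\approx_i t$ in $A$ omits $\psi$. The same holds for $[Ag]$ and $\approx$.
- All types in $A$ agree on formulas $\Box\psi$ and $\otimes_i\psi$.

Call $t\in A$ *$i$-ideal* if $\otimes_i\psi\in t$ always implies $[i]\psi\in t$. This property is $\approx_i$-invariant in $A$. It holds throughout $\tau(I_i)$, because $I_i$ is a union of $\sim_i$-classes. Thus $i$-ideal types exist, and a formula $\otimes_i\psi\in\Sigma$ belongs to the types of $A$ iff $\psi$ belongs to all $i$-ideal types.

We shall choose nonempty sets $X_i$, of size at most $k$ if $k>0$. For each $a\in\prod_iX_i$ we shall choose a nonempty union of cells $B_a$, which is a single cell under additivity. We require:

$(*)$ The sets $B_a$ cover $A$. For each $i$ and $e\in X_i$, the set $\bigcup_{a_i=e}B_a$ lies in one $\approx_i$-class. For each $[i]\psi\in\Sigma$ absent from its types, this set contains a type omitting $\psi$.

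Given these data, take the worlds $(a,t)$ with $t\in B_a$, labelled by $t$. Relate $(a,t)$ and $(a',t')$ by $\sim_i$ if $a_i=a_i'$, and by $\sim_{Ag}$ if $a=a'$ and $t\approx t'$. Let $I_i$ consist of the worlds with $i$-ideal labels. By $(*)$ and the properties above, this is a normal labelled frame with image $A$. It is additive if each $B_a$ is a single cell.

*Case $k>0$ or $n=1$.* Let $X_i$ be the set of $\sim_i$-classes of $M$. Let $B_a$ be the union of the cells meeting $\tau(\bigcap_i a_i)$. These satisfy the requirements. If $n=1$, retain at most $|A|$ elements $a$ whose sets $B_a$ cover $A$; this preserves $(*)$.

*Case $k=0$ and $n\ge2$.* We use a standard modular-sum device (compare [19]). Let $X_i$ consist of the pairs $(S,z)$, where $S$ is an $\approx_i$-class of $A$ and $z\in\mathbb Z/|A|\mathbb Z$. Each intersection $\bigcap_iS_i$ of such classes is nonempty, because $M$ is a choice frame. List its cells, with repetitions, indexed by $\mathbb Z/|A|\mathbb Z$. For $a=((S_i,z_i))_i$, let $B_a$ be the cell with index $\sum_i z_i$. The other agents can produce any sum, so $\bigcup_{a_i=(S,z)}B_a=S$. This gives $(*)$.

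The size bound holds in both cases. To list the states, enumerate all labelled frames up to that size. ∎

## 4. Words and runs

Let $\Theta$ be the set of formulas $\mathsf F\psi$ and $\mathsf P\psi$ in $\Sigma$, and let $Q=2^\Theta$. An element of $Q$ describes a cut in a timeline. Let $\mathrm{Init}$ consist of the elements with no $\mathsf P$-formula, and $\mathrm{Fin}$ of those with no $\mathsf F$-formula.

Write $\sigma\sqsubseteq\sigma'$ if every $\mathsf F$-formula of $\sigma'$ is in $\sigma$ and every $\mathsf P$-formula of $\sigma$ is in $\sigma'$. This is a partial order. For a type $t$, put
$$\mathrm{in}(t)=(t\cap\Theta)\cup\{\mathsf F\psi\in\Theta:\psi\in t\},\qquad
\mathrm{out}(t)=(t\cap\Theta)\cup\{\mathsf P\psi\in\Theta:\psi\in t\}.$$
Then $\mathrm{in}(t)\sqsubseteq\mathrm{out}(t)$. We apply these maps to sets of types elementwise.

A **letter** is a pair $(A,C)$, where $A$ is a state and $C$ is one of its cells. A **word** $w$ is a possibly empty linear order with a letter $(A_x,C_x)$ at each point $x$.

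Suppose $r(x)\in C_x$ for each $x$, and let $\sigma,\sigma'\in Q$. For an initial segment $J$ of $w$, define $\sigma_J\in Q$ by
$$\mathsf F\psi\in\sigma_J\iff \mathsf F\psi\in\sigma'\text{ or }\psi\in r(y)\text{ for some }y\notin J,$$
$$\mathsf P\psi\in\sigma_J\iff \mathsf P\psi\in\sigma\text{ or }\psi\in r(y)\text{ for some }y\in J.$$
The value $\sigma_J$ is $\sqsubseteq$-monotone in $J$. We call $r$ a **run from $\sigma$ to $\sigma'$** if $\sigma_\emptyset=\sigma$, $\sigma_w=\sigma'$, and
$$\sigma_{<x}=\mathrm{in}(r(x)),\qquad \sigma_{\le x}=\mathrm{out}(r(x))\qquad\text{for all }x.$$
A run from Init to Fin is exactly a selection of types obeying the truth conditions for $\mathsf F$ and $\mathsf P$. Since every type contains $\mathsf F\top$, a word with a run ending in Fin has no last point.

Let $R(w)\subseteq Q\times Q$ be the set of pairs joined by a run. The empty word gives the identity relation. A single letter $(A,C)$ gives
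$$R_C=\{(\mathrm{in}(t),\mathrm{out}(t)):t\in C\}.$$
Directly from the definition, a run on $vw$ splits at $\sigma_v$ into runs on $v$ and $w$, and runs with matching endpoints concatenate. Hence $R(vw)=R(v)R(w)$, with composition written from left to right. Write $ZR$ for the image of $Z\subseteq Q$ under $R$.

A word $w$ is **valid from $Z$** if
$$\mathrm{in}(A_x)\subseteq Z\,R(w_{<x})\quad\text{for every }x.$$
This says that every type at a moment has a suitable past. We use three immediate consequences.

- The word $vw$ is valid from $Z$ iff $v$ is valid from $Z$ and $w$ is valid from $ZR(v)$.
- Changing the cell of a last letter preserves validity.
- If $w$ is valid from $Z$ and has last letter $(A,C)$, then $ZR(w)=\mathrm{out}(C)$.

A timeline $\ell$ of a Kamp model defines a word $w_\ell$: let $A_x$ be the set of types in the moment of $x$, and let $C_x$ be the cell of $\mathrm{tp}(x)$.

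**Lemma 3.** *The map $\mathrm{tp}$ is a run on $w_\ell$ from Init to Fin. Two timelines through one moment have the same word before that moment. Each $w_\ell$ is valid from Init.*

*Proof.* The first claim is the truth definition, and the second follows from Lemma 1. If $t\in A_x$, choose $x'$ in the moment of $x$ with type $t$. The types in the past of $x'$ give a run on $(w_\ell)_{<x}$ from Init to $\mathrm{in}(t)$. ∎

We next describe the limit of a valid word. A type $t$ is **$\theta$-stationary** if $\mathrm{in}(t)=\mathrm{out}(t)=\theta$. The set $\Gamma$ of **colours** is the disjoint union of the set of types and $Q$. Its size is only singly exponential. Put
$$\mathrm{col}(C)=C\cup\{\theta\in Q:C\text{ has no }\theta\text{-stationary type}\},\qquad
\mathrm{col}(w)=\bigcup_x\mathrm{col}(C_x).$$

For $E\subseteq\Gamma$, let $Z_E$ consist of those $\sigma'\in Q$ for which there is $\theta\in Q\setminus E$ such that:

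- $\sigma'\subseteq\theta$;
- every member of $\theta\setminus\sigma'$ is a formula $\mathsf F\psi$, with $\psi$ belonging to some $\theta$-stationary type in $E$.

**Lemma 4.** *Let $w$ be nonempty, without a last point, and valid from Init. If $E$ is the set of colours occurring cofinally in $w$, then $\mathrm{Init}\,R(w)=Z_E$.*

*Proof.* Let $r$ be a run from Init to $\sigma'$. By monotonicity, $\sigma_{<x}$ and $\sigma_{\le x}$ equal a fixed $\theta$ for all sufficiently late $x$. Then $r(x)$ is $\theta$-stationary, so $\theta\notin E$. Moreover, $\sigma'\subseteq\theta$, and these sets have the same $\mathsf P$-formulas. If $\mathsf F\psi\in\theta\setminus\sigma'$, then $\psi\in r(x)$ cofinally. As there are finitely many types, one $\theta$-stationary type containing $\psi$ occurs cofinally. Hence $\sigma'\in Z_E$.

Conversely, let $\theta$ witness $\sigma'\in Z_E$. From some point $x_0$ onward, every cell contains a $\theta$-stationary type. Choose such a type $r(x)$ for each $x\ge x_0$, so that every $\theta$-stationary type in $E$ is chosen cofinally.

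To do so, take a cofinal sequence $(z_\xi)_{\xi<\kappa}$ above $x_0$, where $\kappa$ is the cofinality of $w$. Cycle through the finitely many required types, restarting at limit indices. At index $\xi$, choose an occurrence of the current type above $z_\xi$ and above all points already chosen. This is possible because sets of fewer than $\kappa$ points are bounded. At the remaining points use any $\theta$-stationary type.

On the segment starting at $x_0$, with endpoints $\theta$ and $\sigma'$, every proper initial segment has value $\theta$, and the whole segment has value $\sigma'$. Thus $r$ is a run from $\theta$ to $\sigma'$. Validity gives a run on $w_{<x_0}$ from Init to $\mathrm{in}(r(x_0))=\theta$. Concatenate the two runs. ∎

## 5. Constructing one line

A **position** is a pair $(Z,Y)$ of subsets of $Q$. A **line** for $(Z,Y)$ is a word that is valid from $Z$ and has a run from $Y$ to Fin.

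A **step** is a pair $(K,q)$, where $\emptyset\ne K\subseteq\Gamma$ and $q$ is a position. A point $y$ of a word $w$ and a type $t\in A_y$, lying in the cell $C$, determine the step
$$\Big(\mathrm{col}(w_{<y})\cup\mathrm{col}(C),\ \big(\mathrm{out}(C),\{\mathrm{out}(t)\}\big)\Big).$$
It represents branching off at $y$ along a history of type $t$. Let $\mathrm{St}(w)$ be the set of all these steps. For a set $U$ of steps, define
$$\mathrm{pre}(U)=\{p:\text{some line }w\text{ for }p\text{ has }\mathrm{St}(w)\subseteq U\}.$$
This operator is monotone. The next proof uses the mosaic method for linear time; see [15, 18].

**Lemma 5.** *The set $\mathrm{pre}(U)$ is computable in doubly exponential time, uniformly in $U$. Each of its members has a countable witnessing line.*

*Proof.* For $D\subseteq\Gamma$ and a state $A$, call $(D,A)$ *allowed* if
$$\big(D\cup\mathrm{col}(C),(\mathrm{out}(C),\{\mathrm{out}(t)\})\big)\in U$$
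for every cell $C$ of $A$ and every $t\in C$. Call $w$ *$(Z,D)$-good* if it is valid from $Z$ and every pair $(D\cup\mathrm{col}(w_{<y}),A_y)$ is allowed. Thus $(Z,Y)\in\mathrm{pre}(U)$ iff some $(Z,\emptyset)$-good word has a run from $Y$ to Fin.

A *mosaic* is a tuple $s=(Z,D,R,K)$ with $Z\subseteq Q$, $D,K\subseteq\Gamma$ and $R\subseteq{\sqsubseteq}$. A *split* of $s$ is a sequence of a mosaic, a letter and a mosaic,
$$(Z,D,R_1,K_1),\quad(A,C),\quad(\mathrm{out}(C),\,D\cup K_1\cup\mathrm{col}(C),\,R_2,\,K_2),$$
such that $(D\cup K_1,A)$ is allowed and
$$\mathrm{in}(A)\subseteq ZR_1,\qquad R=R_1R_CR_2,\qquad K=K_1\cup\mathrm{col}(C)\cup K_2.$$

The mosaic $s$ has two kinds of *demands*.

- Each $c\in K$ is a demand. A split meets it if $c\in\mathrm{col}(C)$.
- A triple $(\sigma,\sigma',\psi)$ is a demand if $(\sigma,\sigma')\in R$ and either $\mathsf F\psi\in\sigma\setminus\sigma'$ or $\mathsf P\psi\in\sigma'\setminus\sigma$. A split meets it if some $t\in C$ has $\psi\in t$, $(\sigma,\mathrm{in}(t))\in R_1$ and $(\mathrm{out}(t),\sigma')\in R_2$.

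Let $\mathcal S$ be the largest set of mosaics in which every demand of every member is met by a split into members. There are doubly exponentially many mosaics and letters. Repeated elimination therefore computes $\mathcal S$ in doubly exponential time. It suffices to prove:

**(a)** If $w$ is $(Z,D)$-good, then $(Z,D,R(w),\mathrm{col}(w))\in\mathcal S$.

**(b)** If $(Z,D,R,K)\in\mathcal S$, then some countable $(Z,D)$-good word $w$ has $R\subseteq R(w)$.

For (a), every demand is witnessed at a point $y$ of $w$, either by an occurrence of the colour or by an occurrence of $\psi$ in a run from $\sigma$ to $\sigma'$. Cutting at $y$ gives a split meeting that demand. Its two mosaics again arise from good words, namely $w_{<y}$ and $w_{>y}$. So all mosaics arising from good words belong to $\mathcal S$.

For (b), list all possible demands as $\delta_0,\delta_1,\dots$, each infinitely often. Start with the sequence consisting of the given mosaic. At stage $j$, replace every mosaic having demand $\delta_j$ by a split within $\mathcal S$ that meets it. The inserted letters form a countable word $w$.

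For an occurrence $s'=(Z',D',R',K')$ of a mosaic, let $w(s')$ be the interval of letters descending from it. We claim that
$$\mathrm{col}(w(s'))=K',\qquad R'\subseteq R(w(s')).\tag{1}$$

All colours of descendants lie in $K'$. Each $c\in K'$ passes to some part at each split, and therefore appears in a letter no later than the next stage devoted to $c$. This proves the equality.

For the inclusion, take $(\sigma,\sigma')\in R'$ and assign it to $s'$. Whenever a mosaic with assigned pair $(\rho,\rho')$ is split at a new point $y$, choose $r(y)\in C_y$ with
$$(\rho,\mathrm{in}(r(y)))\in R_1,\qquad(\mathrm{out}(r(y)),\rho')\in R_2.$$
Assign these pairs to the two new mosaics. If the split was made for a demand $(\rho,\rho',\psi)$, choose $r(y)$ to contain $\psi$. At each stage, the assigned pairs and the pairs $(\mathrm{in}(r(y)),\mathrm{out}(r(y)))$ form a finite $\sqsubseteq$-chain from $\sigma$ to $\sigma'$.

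We check that $r$ is a run. Let $\theta$ be one of $\sigma$, $\mathrm{in}(r(x))$, $\mathrm{out}(r(x))$, $\sigma'$, and let $J$ be the corresponding initial segment of $w(s')$. We must show $\theta=\sigma_J$. If $\mathsf F\psi\in\sigma_J$, the chain at a sufficiently late stage gives $\mathsf F\psi\in\theta$.

Suppose instead that $\mathsf F\psi\in\theta\setminus\sigma_J$. At every sufficiently late stage, $\mathsf F\psi$ disappears at exactly one link of the chain, to the right of $\theta$. This link is not a letter, because $\mathsf F\psi\in\mathrm{in}(t)\setminus\mathrm{out}(t)$ implies $\psi\in t$. So it is a mosaic. These mosaics are nested. In their assigned pairs $(\rho,\rho')$, the first entry increases and the second decreases, so the pair eventually becomes constant. A later stage devoted to $(\rho,\rho',\psi)$ inserts a point $y\notin J$ with $\psi\in r(y)$. This contradicts $\mathsf F\psi\notin\sigma_J$. The argument for $\mathsf P$ is symmetric, which proves (1).

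Finally, let $w_{<s'}$ be the part of $w$ to the left of $s'$. By induction on the stage at which $s'$ appears,
$$Z'\subseteq ZR(w_{<s'}),\qquad D'=D\cup\mathrm{col}(w_{<s'}).$$
Indeed, suppose $s'$ splits at $y$ with left mosaic $s_1$. Then $w_{<y}=w_{<s'}\,w(s_1)$, so (1) gives
$$\mathrm{in}(A_y)\subseteq Z'R_1\subseteq ZR(w_{<y}),\qquad D'\cup K_1=D\cup\mathrm{col}(w_{<y}).$$
These imply the induction claim for the right mosaic, and the left mosaic inherits it. They also give the goodness conditions at $y$. Every point arises in a split, so $w$ is $(Z,D)$-good. ∎

## 6. A game of transfinite length

In a full tree, branching off infinitely often creates further histories, and these also need runs. Such a chain may have to be prolonged by a new line, which creates further branches. We control this process with a game between Builder and Pathfinder, whose rounds are indexed by ordinals.

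- At position $p$, Builder chooses a set $U$ of steps with $p\in\mathrm{pre}(U)$.
- Pathfinder chooses $(K,q)\in U$, and the next position is $q$.
- At a limit round the position is $\lim(E)=(Z_E,Z_E)$, where $E$ is the set of colours appearing in cofinally many earlier steps.
- A player who cannot move loses.

Games with such limit transitions were studied by Cristau and Horn [9]. We need a running time whose exponent depends only on the number of colours. We obtain it directly, using a recursion in the style of McNaughton [16].

**Lemma 6.** *A set $\mathrm{Win}$ of positions with the following properties is computable in doubly exponential time.*

1. *From a position in Win, Builder has a strategy under which every play ends with his victory after countably many rounds.*
2. *From any other position, for every ordinal $\kappa$, Pathfinder has a strategy that does not lose in the first $\kappa$ rounds.*

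*Proof.* For $E\subseteq\Gamma$, an *$E$-exit* is a step $(K,q)$ with $K\not\subseteq E$. Given a set $U$ of $E$-exits, consider the game that stops at the first $E$-exit, with Builder winning if that exit is in $U$ and losing otherwise. By induction on $|E|$, we define a set $\mathrm{Win}_E(U)$ that is monotone in $U$ and has properties 1 and 2 for this game. Then $\mathrm{Win}=\mathrm{Win}_\Gamma(\emptyset)$.

For $E=\emptyset$, every step is an exit. Put $\mathrm{Win}_\emptyset(U)=\mathrm{pre}(U)$. Inside this set Builder plays $U$. Outside it, every legal move contains a step outside $U$, which Pathfinder chooses.

For $E=\{c_1,\dots,c_e\}$ with $e\ge1$, define monotone maps on sets of positions by
$$f_j(X)=\mathrm{Win}_{E\setminus\{c_j\}}\big(U\cup\{(K,q):c_j\in K\subseteq E,\ q\in X\}\big),\qquad f=f_1\circ\dots\circ f_e.$$
Let $\mu f$ and $\nu f$ be the least and greatest fixed points of $f$. Put
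$$\mathrm{Win}_E(U)=\begin{cases}\nu f&\text{if }\lim(E)\in\mu f,\\ \mu f&\text{otherwise.}\end{cases}$$
This is monotone in $U$, because both fixed points are monotone in $U$ and $\mu f\subseteq\nu f$.

Divide a play into *laps*, each consisting of phases $1,\dots,e$. Phase $j$ ends with its first $(E\setminus\{c_j\})$-exit. Limit positions depend only on a final segment of the play, so the induction hypothesis applies within each phase. It yields:

- From $f(X)$, Builder can, in countably many rounds, either win or complete a lap in $X$.
- From outside $f(X)$, Pathfinder can avoid losing during the lap, up to the bound $\kappa$, and can ensure that a completed lap ends outside $X$.

At a limit of completed laps, exactly the colours in $E$ have appeared cofinally. The position there is $\lim(E)$.

Choose a finite $b$ with $\mu f=f^b(\emptyset)$ and $\nu f=f^b(\text{all positions})$. From $\mu f$, Builder wins within $b$ laps.

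Suppose $\lim(E)\in\mu f$. From $\nu f$, Builder makes each completed lap end in $\nu f$. If $\omega$ laps are completed, the position is $\lim(E)$, and he wins within $b$ further laps. From outside $\nu f$, Pathfinder ensures that after $j$ laps the position is outside $f^{b-j}(\text{all positions})$. Thus $b$ laps are never completed, and Pathfinder does not lose.

Suppose $\lim(E)\notin\mu f$. From outside $\mu f=f(\mu f)$, Pathfinder makes every lap begin outside $\mu f$. This also holds at limits of laps, so again Pathfinder does not lose. This completes the induction.

There are $4^{|Q|}$ positions, so each fixed point takes at most $4^{|Q|}+1$ evaluations of $f$. The recursion has depth at most $|\Gamma|$. It therefore makes at most
$$\big(2|\Gamma|(4^{|Q|}+1)\big)^{|\Gamma|}$$
calls to pre. Since $|Q|$ and $|\Gamma|$ are singly exponential, Lemma 5 gives the time bound. ∎

## 7. The upper bounds

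Put
$$p_0=(\mathrm{Init},\{\sigma\in\mathrm{Init}:\mathsf F\varphi\in\sigma\}).$$
Let $\mathrm{Safe}$ be the greatest fixed point of $X\mapsto\mathrm{pre}(\{(K,q):q\in X\})$. By Lemma 5 it is computable in doubly exponential time.

The algorithms test $p_0\in\mathrm{Safe}$ for Kamp models and $p_0\in\mathrm{Win}$ for full tree models. The next two propositions prove their correctness and the countability claims of the theorem.

**Proposition 7.** *If $\varphi$ has a Kamp model, then $p_0\in\mathrm{Safe}$. If it has a full tree model, then $p_0\in\mathrm{Win}$.*

*Proof.* By Lemma 3, the word of a timeline containing a $\varphi$-world is a line for $p_0$. For each world $x$, the part of its timeline's word after $x$ is a line for
$$p_x=(\mathrm{out}(C_x),\{\mathrm{out}(\mathrm{tp}(x))\}).$$
Every step of any of these lines leads to some $p_{x'}$. Hence $p_0$ and all the $p_x$ belong to Safe.

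Now suppose the model is full, with tree $T$. We describe how Builder can always move. At round $\alpha$ he holds a history $h_\alpha$ and an initial segment $J_\alpha$ of it. The restriction $w$ of $w_{h_\alpha}$ to $h_\alpha\setminus J_\alpha$ will be a line for the current position, and he plays $\mathrm{St}(w)$. Initially $J_0=\emptyset$, and $h_0$ is a history on which $\varphi$ holds somewhere.

Suppose Pathfinder chooses a step determined by $m_\alpha\in h_\alpha\setminus J_\alpha$ and a type $t$. Builder takes $h_{\alpha+1}$ with $\mathrm{tp}(m_\alpha,h_{\alpha+1})=t$ and puts $J_{\alpha+1}=\{m:m\le m_\alpha\}$. The remainder is a line for the new position, by the first paragraph. The two words agree below $m_\alpha$. The colours of the step are therefore exactly those of the new word on $J_{\alpha+1}\setminus J_\alpha$.

At a limit $\alpha$, put $J_\alpha=\bigcup_{\beta<\alpha}J_\beta$. This is a downward closed chain without a last point. Extend it to a history $h_\alpha$, which belongs to the model by fullness. For $\beta<\alpha$, the histories $h_\alpha$ and $h_\beta$ share $m_\beta$, so their words agree on $J_\beta$. Thus the cofinal colours of $w_{h_\alpha}$ on $J_\alpha$ form the set $E$ used by the game. By Lemma 4,
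$$\mathrm{Init}\,R(w_{h_\alpha}|_{J_\alpha})=Z_E.$$
By Lemma 3, the possibly empty remainder is a line for $\lim(E)$.

The nodes $m_\alpha$ are distinct, so Pathfinder must lose before round $|T|^+$. Lemma 6 gives $p_0\in\mathrm{Win}$. ∎

**Proposition 8.** *If $p_0\in\mathrm{Safe}$, then $\varphi$ has a countable bundled tree model. If $p_0\in\mathrm{Win}$, then $\varphi$ has a full tree model whose histories are countable.*

*Proof.* For each state $A$, fix a finite normal labelled frame $M_A$ with image $A$; write $\tau$ for all their labellings. Whenever $p\in\mathrm{pre}(U)$, fix a countable witnessing line. Each move of Builder now supplies a line.

In the Safe case, Builder always plays $\{(K,q):q\in\mathrm{Safe}\}$, and we use only finite partial plays. In the Win case, he uses the strategy from Lemma 6, and we use partial plays of all lengths.

**Routes.** A *route* is a sequence $\pi=(y_\beta,u_\beta)_{\beta<\alpha}$ describing a partial play from $p_0$ against this strategy. Here $y_\beta$ is a point of the line supplied in round $\beta$, and $u_\beta\in M_{A_{y_\beta}}$. Pathfinder plays the step determined by $y_\beta$ and $\tau(u_\beta)$.

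Write $|\pi|=\alpha$. Let $(Z_\pi,Y_\pi)$ be the resulting position, and let $w^\pi$ be the line Builder supplies next. Every route is countable. The line $w^\pi$ has no last point. It can be empty only if $|\pi|$ is a limit ordinal, since otherwise $Y_\pi\cap\mathrm{Fin}=\emptyset$.

**The tree.** The nodes are the pairs $(\pi,y)$ with $y\in w^\pi$. The predecessors of $(\pi,y)$ are

- the nodes $(\pi|_\beta,z)$ with $\beta<|\pi|$ and $z\le y_\beta$;
- the nodes $(\pi,z)$ with $z<y$.

This defines a tree. For each route, consider the downward closed chain
$$h_\pi=\{(\pi|_\beta,z):\beta<|\pi|,\ z\le y_\beta\}\cup\{(\pi,z):z\in w^\pi\}.$$

This chain is maximal. If $w^\pi$ is nonempty, a node above all of $h_\pi$ would require a last point of $w^\pi$. If $w^\pi$ is empty, then $|\pi|$ is a limit, and the route of such a node would equal or extend $\pi$. But in that case $\pi$ has neither nodes nor proper extensions.

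Distinct routes give distinct histories, since $\pi$ is the union of the routes occurring in $h_\pi$. Take these histories as the bundle. Each is countable. In the Safe case, the tree and the bundle are countable.

In the Win case, the bundle contains every history $h$. Indeed, the routes occurring in $h$ form a chain under extension, and their union $\pi$ is a route. If $(\pi|_\beta,z)\in h$ with $\beta<|\pi|$, then $h$ contains a node with a longer route, which forces $z\le y_\beta$. Thus $h\subseteq h_\pi$, and equality follows by maximality.

**A run on each history.** Let $v^\pi$ be the concatenation, over $\beta<|\pi|$, of the nonempty words
$$\big(w^{\pi|_\beta}\big)_{<y_\beta}\ \big(A_{y_\beta},\text{ the cell of }\tau(u_\beta)\big).$$
We identify $h_\pi$ with the underlying order of $v^\pi w^\pi$.

By induction on $|\pi|$, the word $v^\pi$ is valid from Init and
$$\mathrm{Init}\,R(v^\pi)=Z_\pi.$$
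The initial case is immediate. The successor case uses the three consequences of validity in Section 4. At a limit, validity is inherited from the shorter words. The colours of the $\beta$th factor are those of the $\beta$th step, so Lemma 4 gives the equality.

Choose a run on $w^\pi$ from $Y_\pi$ to Fin. Since $Y_\pi\subseteq Z_\pi$, it extends to a run $r_\pi$ on $v^\pi w^\pi$ from Init to Fin. If $|\pi|=\beta+1$, choose the extension to have type $\tau(u_\beta)$ at the last point of $v^\pi$. This is possible by validity, because $Y_\pi=\{\mathrm{out}(\tau(u_\beta))\}$.

For the empty route, the run starts with $\mathsf F\varphi$ and ends in Fin. So one of its types contains $\varphi$.

**Choices.** Consider a node $m=(\pi,y)$, where $y$ has letter $(A,C)$ in $w^\pi$. Fix a $\sim_{Ag}$-class $\Omega_m$ of $M_A$ mapped onto $C$.

Let $h_\rho$ pass through $m$. If $\rho$ properly extends $\pi$ and its next entry is $(y,u)$ for some $u$, let $\Omega(m,h_\rho)$ be the $\sim_{Ag}$-class of $u$. Otherwise put $\Omega(m,h_\rho)=\Omega_m$. In either case, $\tau$ maps this class bijectively onto the cell at $m$ in $v^\rho w^\rho$. There is therefore a unique
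$$g(m,h_\rho)\in\Omega(m,h_\rho)\quad\text{with}\quad\tau(g(m,h_\rho))=r_\rho(m).$$

The map $g(m,\cdot)$ is onto $M_A$: the route obtained by appending $(y,u)$ to $\pi$ gives the value $u$. Pull back $\sim_i$, $\sim_{Ag}$ and $I_i$ along this map. Surjectivity preserves all the choice frame conditions, including the bound $k$ and additivity.

If two histories share a node above $m$, they have the same class $\Omega(m,\cdot)$. For if that node has route $\pi$, both classes are $\Omega_m$; otherwise their routes have the same entry after $\pi$. This proves (K2).

Make a variable true at $(m,h_\rho)$ iff it belongs to $r_\rho(m)$. By induction on $\psi\in\Sigma$,
$$(m,h_\rho)\models\psi\iff\psi\in r_\rho(m).$$
The Boolean cases hold by the definition of types. The tense cases hold because $r_\rho$ runs from Init to Fin. The other modal cases hold because $g(m,\cdot)$ maps onto a labelled frame. Hence $\varphi$ is satisfied. ∎

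## 8. The lower bound

We encode alternating exponential-space computations, as Vardi and Stockmeyer [20] did for CTL\*. We have no "next" operator and cannot assume discrete time. Instead we use histories as pointers to later moments. A related use of individuals as time markers appears in [11].

By [7], every language in 2EXPTIME is decided by an alternating exponential-space machine. On a given input, we may assume the following, with $s$ polynomial in the input length.

- Configurations are words of length $2^s$ over a fixed alphabet $\Delta$ of tape symbols and state–symbol pairs. They begin and end with an unvisited marker $\#$.
- Each configuration has a $0$-successor and a $1$-successor, possibly equal.
- Every computation reaches an accepting or rejecting configuration, which is its own successor.
- Each symbol of the $b$-successor is $\delta_b(\alpha,\beta,\gamma)$, where $\beta$ is the old symbol and $\alpha,\gamma$ are its neighbours. Also $\delta_b(\alpha,\#,\gamma)=\#$.

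The machine accepts iff there is an infinite computation tree from the initial configuration that contains no rejecting configuration, continues universal configurations by both successors, and continues all others by one.

**The formula.** Use variables $q,d,u,f$, address bits $a_1,\dots,a_s$, and $l_\gamma,c_\gamma,r_\gamma$ for $\gamma\in\Delta$. A moment satisfying $q$ represents a tape cell, with its left, current and right symbols. The variables $d,u,f$ record the successor index, universality, and membership in the first configuration.

The *target* of a world is the last $q$-world on its timeline, if that exists and is strictly later. Define
$$@\psi=\mathsf F(\psi\wedge q\wedge\neg\mathsf Fq).$$
This says that the target exists and satisfies $\psi$. Put
$$\mathit{next}=@\top\wedge\neg\mathsf F@\top,\qquad \mathit{end}=\bigwedge_j a_j,$$
$$\mathit{same}=@\top\wedge\bigwedge_j(a_j\leftrightarrow @a_j),\qquad
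\mathit{prev}=\mathit{same}\wedge\neg\mathsf F\mathit{same}.$$
In any Kamp model, *next* says that the target is the immediate successor. The formula *prev* says that the present world is the last one before the target with the target's address.

Let $\chi$ be the conjunction of $v\to\Box v$, for every variable $v$ above, and of the implications from $q$ to each of the following.

1. Exactly one $l_\gamma$, one $c_\gamma$ and one $r_\gamma$ hold. The current symbol contains no rejecting state. If it contains a universal state, then $u$ holds. If $f$ holds, it is the symbol of the initial configuration at the current address.
2. If *next* holds, then so do
$$\bigwedge_j\Big(@a_j\leftrightarrow\big(a_j\oplus\bigwedge_{j'<j}a_{j'}\big)\Big),\qquad
\bigwedge_\gamma\big((c_\gamma\to @l_\gamma)\wedge(r_\gamma\to @c_\gamma)\big),$$
and $\neg\mathit{end}\to\bigwedge_{v\in\{d,u,f\}}(v\leftrightarrow @v)$. Here $\oplus$ is exclusive or.
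3. $\Diamond\mathit{next}$, and
$$\mathit{end}\wedge u\ \to\ \Diamond(\mathit{next}\wedge @d)\wedge\Diamond(\mathit{next}\wedge @\neg d).$$
4. For all $\alpha,\beta,\gamma\in\Delta$,
$$\mathit{prev}\wedge l_\alpha\wedge c_\beta\wedge r_\gamma\ \to\
@\big((\neg d\wedge c_{\delta_0(\alpha,\beta,\gamma)})\vee(d\wedge c_{\delta_1(\alpha,\beta,\gamma)})\big).$$

Set
$$\Phi=q\wedge f\wedge\bigwedge_j\neg a_j\wedge\Box(\chi\wedge\mathsf G\chi).$$
This formula is constructible in polynomial time, since the initial configuration is blank at all but polynomially many addresses.

**Proposition 9.** *If the machine accepts, then $\Phi$ has an additive full tree model whose valuation is constant on moments. If $\Phi$ has any Kamp model, then the machine accepts.*

*Proof.* Take an accepting computation tree and replace each configuration by a path of $2^s$ *main nodes*. Make $q$ true at these nodes and give the other variables their intended values. The left and right symbols are the current symbols of the parent and the children, with left symbol $\#$ at the root. This is well defined at branchings, where both children carry $\#$.

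Attach to each main node a side branch of type $\omega$ on which all variables are false. At every moment, let all choice relations be universal and let each $I_i$ be the whole moment. This gives an additive full tree model for every $n$ and $k$.

A history that leaves the main nodes at $y$ has target $y$ at all earlier nodes. A history that never leaves them has no target. Thus *next* points to a main child, and every main child is pointed to by some history. Similarly, *prev* points to a main descendant at distance $2^s$. Conditions 1–4 follow, so $\Phi$ holds at the root.

Conversely, suppose $\Phi$ holds in a moment $m_0$ of a Kamp model. Then $\chi$ holds at all worlds of $m_0$ and at all later worlds on their timelines. By (K2), these worlds form a union of moments. Every variable of $\Phi$ is constant on each of these moments.

Call $m'$ a *child* of $m$ if some world of $m$ satisfies *next* and has its target in $m'$. Every moment reached from $m_0$ by taking children satisfies $q$, and hence conditions 1–4. By Lemma 1, every world in a child of $m$ has an immediate predecessor in $m$.

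Consider a path $m_0,m_1,\dots$ of children. By condition 2, $m_j$ has address $j\bmod 2^s$. Neighbouring symbols match, and $d,u,f$ are constant on each block of $2^s$ moments. By condition 1, the first block spells the initial configuration.

For $j\ge2^s$, the moment $m_j$ contains a world $y$ satisfying $q\wedge\neg\mathsf Fq$, because $m_j$ is a child. The successive immediate predecessors of $y$ lie in $m_{j-1},m_{j-2},\dots,m_0$. The one in $m_{j-2^s}$ therefore satisfies *prev*, with target $y$. Condition 4 now shows that each later block spells the successor of the preceding block indicated by its value of $d$.

By condition 3 every path can be continued. By conditions 1 and 3, a universal block can be followed by blocks with both values of $d$. No block is rejecting. Choosing continuations gives an accepting computation tree. ∎

Proposition 9 proves both lower bounds. Together with Section 7, it completes the proof of the theorem.
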